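\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\rH}{\mathrm H}
\newcommand{\rL}{\mathrm L}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
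\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\ds}{\partial_\sigma}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sym}{sym}

\title[Hydrostatic approximation with a free surface]{The hydrostatic approximation for the Navier--Stokes equations with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hydrostatic approximation is justified for a viscous incompressible fluid with a free upper surface. For large, horizontally smooth data, the anisotropic Navier--Stokes equations are strongly well-posed on a time interval independent of the aspect ratio $\eps$. For small $\eps$ their solutions exist on any compact interval on which the solution of the free-surface primitive equations exists, converge to it at the rate $\eps^2$, and have a complete expansion in powers of $\eps^2$. The proof reduces the linearized problem, uniformly in $\eps$, to a compressible hydrostatic Stokes system whose continuity equation is integrated along a two-dimensional flow.
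\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Large-scale ocean dynamics is described by the primitive equations, in which the vertical momentum equation is replaced by the hydrostatic balance. Their mathematical theory begins with Lions, Temam and Wang \cite{LTW}. Under a rigid lid they have global strong solutions for large data, by the theorem of Cao and Titi \cite{CT}.

The model is expected to arise from the Navier--Stokes equations in a layer of aspect ratio $\eps\to0$, with horizontal viscosity of order $1$ and vertical viscosity of order $\eps^2$. Az\'erad and Guill\'en \cite{AG} proved weak convergence. Li and Titi \cite{LT} proved strong convergence at the rate $\eps$, and Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona \cite{F1} obtained this rate in maximal regularity norms. Other boundary conditions and scalings are studied in \cite{FGK,F2}, and compressible fluids in \cite{GNT,LinLiu}.

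In all of these works the fluid domain is fixed. This excludes surface gravity waves and tides. To the best of our knowledge, it has remained open whether the approximation is valid when the surface is free, and even whether the Navier--Stokes solutions then exist for a time independent of $\eps$. We answer both questions for smooth data.

After rescaling, the fluid occupies
\[
\Omega(t)=\{(x,z)\in\T^2\times\R:\ b(x)<z<b(x)+h(t,x)\},\qquad \T=\R/2\pi\mathbb Z,
\]
where the bottom $b$ is given and the depth $h>0$ is unknown. The velocity $u=(v,w)\in\R^2\times\R$ and the pressure $p$ satisfy
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
\dt v+u\cdot\nabla v-(\dv\Sigma_\eps(\nabla u))_\rH+\nabla_\rH p&=0, &&\text{in }\Omega(t),\\
\eps^2(\dt w+u\cdot\nabla w)-(\dv\Sigma_\eps(\nabla u))_3+\dz p&=-g, &&\text{in }\Omega(t),\\
\dv u&=0, &&\text{in }\Omega(t).
\end{aligned}\right.
\end{equation}
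The index $\rH$ marks horizontal components, and the divergence of a matrix is taken row by row. The surface is free of traction and the bottom exerts a linear drag:
\begin{equation}\label{eq:bc}
\begin{aligned}
(\Sigma_\eps(\nabla u)-p\,\Id)N&=0, & u\cdot N&=\dt h, &&\text{on }\{z=b+h\},\\
(\Sigma_\eps(\nabla u)N-\kappa(v,0))\times N&=0, & u\cdot N&=0, &&\text{on }\{z=b\}.
\end{aligned}
\end{equation}
Here $g>0$ and $\kappa\ge0$, and $N$ equals $(-\nabla_\rH(b+h),1)$ on the surface and $(-\nabla_\rH b,1)$ on the bottom. The viscous stress is defined by $\Sigma_\eps(\nabla u):\nabla\Psi=a_\eps(\nabla u,\nabla\Psi)$ for all fields $\Psi=(\psi,\chi)$, where $a_\eps$ is one of the forms
\begin{align}
a_\eps(\nabla u,\nabla\Psi)&=\nabla v:\nabla\psi+\eps^2\nabla w\cdot\nabla\chi,\tag{V1}\label{V1}\\
a_\eps(\nabla u,\nabla\Psi)&=2\sym\nabla_\rH v:\sym\nabla_\rH\psi+\lambda\dv_\rH v\,\dv_\rH\psi
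+(\dz v+\eps^2\nabla_\rH w)\cdot(\dz\psi+\eps^2\nabla_\rH\chi),\tag{V2}\label{V2}
\end{align}
with $\lambda\ge0$. The law \eqref{V1} gives the scaled equations of \cite{LT,F1}. The law \eqref{V2} is the rescaled form of a symmetric, transversely isotropic stress tensor. For $\eps=0$ one finds $p=g(b+h-z)$, and \eqref{eq:NS} becomes the system of \emph{free-surface primitive equations}
\[
\dt v+u\cdot\nabla v-\Delta v-\lambda'\nabla_\rH\dv_\rH v+g\nabla_\rH(b+h)=0,\qquad \dv u=0,
\]
with $\lambda'=0$ for \eqref{V1} and $\lambda'=1+\lambda$ for \eqref{V2}.

Primitive equations with a free surface were solved for short times by Honda and Tani \cite{HT}, for analytic data by Ignatova, Kukavica and Ziane \cite{IKZ}, and globally near equilibrium by Li and Liang \cite{LL}, for various versions of the model. For an atmosphere bounded by vacuum see Liu, Titi and Xin \cite{LTX} and Z\"ochling \cite{Z}. Thin-layer limits of the free-surface Navier--Stokes equations with isotropic viscosity were justified by Bresch and Noble \cite{BN}, Ueno and Iguchi \cite{UI} and, for travelling waves, Stevenson and Tice \cite{ST2}. Their limit equations no longer contain the vertical variable. Bianchini and Duch\^ene \cite{BD} justified the hydrostatic limit for stratified inviscid flows in the presence of a thickness diffusivity. No such regularization is present in \eqref{eq:bc}, and there is no surface tension.

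We show that \eqref{eq:NS}--\eqref{eq:bc} is locally well-posed uniformly for $\eps\in[0,1]$. We also show that its solutions converge at the rate $\eps^2$ on every compact subinterval of the lifespan of the hydrostatic solution. The data may be large and need not satisfy the stress conditions in \eqref{eq:bc}.

Let us describe the difficulty and the method. In the classical theory of viscous surface waves, see \cite{Beale}, a velocity in $\rH^1$ moves the surface in $\rH^{1/2}$, and this is exactly the regularity which the traction condition requires. In \eqref{eq:NS} the dissipation does not control $w$ in $\rH^1$ uniformly in $\eps$. Half a derivative is therefore missing.

Our treatment of the continuity equation follows the hydrostatic Lagrangian approach to the \emph{compressible} primitive equations of Hieber, Iida, Roy and Z\"ochling \cite{HIRZ}. They average the continuity equation vertically and integrate it along a two-dimensional flow. It becomes an ordinary differential equation, coupled to a parabolic equation through the divergence of a vertical mean, so that no trace has to be taken. In terrain-following coordinates our depth $h$ satisfies the same equation as their surface density. The new obstacle is that the viscous operator depends on $\nabla_\rH h$. We remove this dependence from the linearized problem by Alinhac's good unknown \cite{Al}, see also \cite{MR}, and by a corrector concentrated near the surface. The corrector is too rough for the energy space, but its vertical mean gains a full derivative. The resulting system has the structure of the compressible hydrostatic Stokes system of \cite{HIRZ}, uniformly in $\eps$, with the columns carried by the surface velocity instead of the mean velocity. We conclude by a Nash--Moser theorem in the horizontal variables. Such schemes were used for singular limits in \cite{AL,ST1}, and a tame iteration for a hydrostatic free boundary problem in \cite{Z}.

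Section~\ref{sec:prelim} contains the reformulation of the problem and the main results. The corrector and the two-dimensional flow are introduced in Section~\ref{sec:lag}, and the linearized operator is inverted in Section~\ref{sec:lin}. Well-posedness is proved in Section~\ref{sec:local} and convergence in Section~\ref{sec:limit}.

\section{Preliminaries and Main Results}\label{sec:prelim}

Put $M=\operatorname{diag}(1,1,\eps^2)$. Let $\eps_*=\eps$ for \eqref{V1} and $\eps_*=\eps^2$ for \eqref{V2}, and put $M_*=\operatorname{diag}(1,1,\eps_*)$. Both forms $a_\eps$ are symmetric and nonnegative. For $3\times3$ matrices $P$ and $\eps\in[0,1]$,
\begin{equation}\label{eq:aeps}
a_\eps(P,P)\le C|M_*P|^2,\qquad a_\eps(P,P)\ge c|\sym(M_*P)|^2\quad\text{if }\operatorname{tr}P=0 .
\end{equation}
Moreover, $\Sigma_\eps$ is a polynomial in $\eps^2$. The matrix $\Sigma_0(\nabla u)$ depends only on $\nabla v$ and its third row vanishes. We therefore also write $\Sigma_0(\nabla v)$ and $a_0(\nabla v,\nabla\psi)$.

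\medskip
\leftline{\em 1. Reduction to a compressible system}

We use the coordinates $(x,\sigma)\in S=\T^2\times(0,1)$ defined by $z=\varphi:=b+\sigma h$. The Eulerian derivatives become
\[
\dz=h^{-1}\ds,\qquad \nabla^h=(\nabla_x-\nabla_x\varphi\,\dz,\ \dz).
\]
With $N=(-\nabla_x\varphi,1)$, every vector field $\Psi=(\psi,\chi)$ satisfies
\begin{equation}\label{eq:div}
h\dv^h\Psi=\dv_x(h\psi)+\ds(\Psi\cdot N).
\end{equation}
We write $\cI\psi=\int_0^\sigma\psi$, $\cI^*\psi=\int_\sigma^1\psi$, $\overline\psi=\int_0^1\psi$ and $\widetilde\psi=\psi-\overline\psi$. By \eqref{eq:div}, $\Psi$ is solenoidal and tangent to the bottom if and only if
\[
\Psi=J_h\psi:=(\psi,W_h\psi),\qquad W_h\psi:=\psi\cdot\nabla_x\varphi-\dv_x(h\cI\psi).
\]
Thus $u=J_hv$. The kinematic condition and the material derivative take the form
\begin{equation}\label{eq:cont}
\dt h+\dv_x(h\overline v)=0,\qquad D_t=\dt+v\cdot\nabla_x+\omega\ds,\qquad h\omega:=-\dv_x(h\cI\widetilde v).
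\end{equation}
These are the averaged continuity equation and the formula for the vertical velocity of \cite[Section 2]{HIRZ}, with $h$ in the role of the density.

Write $\Sigma=\Sigma_\eps(\nabla^hu)$ and $p=g(b+h-z)+q$. The vertical momentum equation and the third component of the traction condition are together equivalent to
\begin{equation}\label{eq:q}
q=(\Sigma N)_3+\cI^*\big(\eps^2hD_tw-\dv_x(h\Sigma_{3\rH})\big).
\end{equation}
For an arbitrary pair $U=(h,v)$ we \emph{define} $u$, $\omega$, $D_t$, $\Sigma$ and $q$ by these formulas. Then \eqref{eq:NS}--\eqref{eq:bc} is equivalent to
\begin{equation}\label{eq:N}
\cN_\eps(U):=\big(\dt h+\dv_x(h\overline v),\ (f,f_0,f_1)\big)=0,
\end{equation}
where
\begin{align*}
f&=hD_tv+gh\nabla_x(b+h)-h\big(\dv^h(\Sigma-q\,\Id)\big)_\rH,\\
f_0&=\big(\kappa v-(\Sigma N)_\rH-(\Sigma N)_3\nabla_x\varphi\big)|_{\sigma=0},\qquad
f_1=\big((\Sigma N)_\rH+(\Sigma N)_3\nabla_x\varphi\big)|_{\sigma=1}.
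\end{align*}
We identify a triple $(f,f_0,f_1)$ with the functional $\psi\mapsto\int_Sf\cdot\psi+\int_{\sigma=0}f_0\cdot\psi+\int_{\sigma=1}f_1\cdot\psi$. An integration by parts based on \eqref{eq:div} and \eqref{eq:q} gives, for every $U$ and with $\Psi=J_h\psi$,
\begin{equation}\label{eq:weak}
\langle(f,f_0,f_1),\psi\rangle=\int_Sh\big(MD_tu\cdot\Psi+\Sigma:\nabla^h\Psi+g\nabla_x(b+h)\cdot\psi\big)+\kappa\int_{\sigma=0}v\cdot\psi .
\end{equation}

\medskip
\leftline{\em 2. Function spaces}

For $0<T<\infty$ consider the following Hilbert spaces of functions of $(t,\sigma)\in(0,T)\times(0,1)$:
\[
\sE=\rH^1_t\rL^2_\sigma\cap\rL^2_t\rH^2_\sigma,\qquad
\sE_w=\rH^1_t(\rH^1_\sigma)'\cap\rL^2_t\rH^1_\sigma,\qquad
\sF=\rL^2_t\rL^2_\sigma\times\rH^{1/4}_t\times\rH^{1/4}_t .
\]
We recall from \cite[Chapters 1 and 4]{LM} that $\sE\hookrightarrow \mathrm C_t\rH^1_\sigma$ and $\sE_w\hookrightarrow \mathrm C_t\rL^2_\sigma\cap\rH^{1/2}_t\rL^2_\sigma$. The traces at $\sigma=0,1$ are bounded from $\sE_w$ to $\rH^{1/4}_t$. The pair of traces of the $\sigma$-derivative is bounded from $\sE$ onto $\rH^{1/4}_t\times\rH^{1/4}_t$, with a bounded right inverse whose values vanish at $t=0$. The space $\sE$ is a Banach algebra containing $\rH^1_t$. Functions in $\rH^1_t$ are multipliers of $\rH^{1/4}_t$, and $\rH^{1/4}_t\hookrightarrow\rL^4_t$.

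The solution and data spaces are
\[
\E^s=\rH^s(\T^2;\rH^1_t\times\sE^2),\qquad \F^s=\rH^s(\T^2;\rL^2_t\times\sF^2),
\]
and both norms are denoted by $[\,\cdot\,]_s$. With $Z=t\dt$ we put
\[
\E^s_Z=\{U\in\E^s:ZU\in\E^s\},\qquad \|U\|_s^2=[U]_s^2+[ZU]_s^2,
\]
and we define $\F^s_Z$ and its norm in the same way. The index $s=\infty$ stands for the intersection over all $s$, and a prescript $0$ means that the value at $t=0$ vanishes. Throughout, $r$ is a fixed large integer which is increased finitely many times. Estimates are proved for integers $s$. They extend to real $s$ on replacing $r$ by $r+1$.

\begin{lem}\label{lem:moser}
The map $\cN_\eps$ is a polynomial in $\eps^2$ and is smooth from $\{U\in\E_Z^{s+r}:h>0\}$ to $\F_Z^s$. If $\|U\|_r\le R$, $h\ge1/R$, $\eps\in[0,1]$ and $j\ge1$, then
\begin{equation}\label{eq:moser}
\|\cN_\eps^{(j)}(U)(U_1,\dots,U_j)\|_s\le C_{s,j,R}\sum_{i=1}^j\big(\|U_i\|_{s+r}+\|U\|_{s+r}\|U_i\|_r\big)\prod_{l\ne i}\|U_l\|_r .
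\end{equation}
The same holds in the scales $\E^s$, $\F^s$.
\end{lem}

\begin{proof}
For fixed $x$, the facts just recalled give $u,\omega\in\sE$, $D_tu\in\rL^2_t\rL^2_\sigma$ and $\Sigma,q\in\rL^2_t\rH^1_\sigma$, and the traces of $\Sigma$ belong to $\rH^{1/4}_t$. Hence $\cN_\eps(U)(x)$ is a finite sum of bounded multilinear expressions in $1/h(x)$ and $\partial_x^\alpha U(x)$, $|\alpha|\le4$, with coefficients smooth in $x$ and polynomial in $\eps^2$. This remains true with one derivative $Z$, since $Z$ is a derivation and $Z\dt=\dt Z-\dt$. Now apply Leibniz' rule, the embedding $\rH^2(\T^2)\hookrightarrow\rL^\infty(\T^2)$ and interpolation in $s$.
\end{proof}

A \emph{solution on $[0,T]$} is a pair $U=(h,v)\in\E_Z^\infty$ with $h>0$ and $\cN_\eps(U)=0$. It is a strong solution of \eqref{eq:NS}--\eqref{eq:bc}: we have $u\in\rH^1(0,T;\rL^2(S))\cap\rL^2(0,T;\rH^2(S))$ and $p\in\rL^2(0,T;\rH^1(S))$, together with all $x$-derivatives.

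\medskip\noindent
{\bf Assumption (A)}: The stress is given by \eqref{V1} or \eqref{V2}, and
\begin{enumerate}[(i)]
\item $b,h_0\in \mathrm C^\infty(\T^2)$ and $h_0>0$;
\item $v_0\in\rH^\infty(\T^2;\rH^1(0,1))^2$.
\end{enumerate}
The initial velocity is $u_0=J_{h_0}v_0$. Every smooth solenoidal field on $\overline{\Omega(0)}$ which is tangent to the bottom has this form.

\begin{thm}[local strong well-posedness, uniformly in $\eps$]\label{thm:local}\mbox{}\\
Assume (A). There is $T_0>0$ such that for every $\eps\in[0,1]$ the system \eqref{eq:NS}--\eqref{eq:bc} has a solution $U^\eps=(h^\eps,v^\eps)$ on $[0,T_0]$ with initial value $(h_0,v_0)$, and
\[
\inf_{\eps,t,x}h^\eps>0,\qquad \sup_{\eps\in[0,1]}\|U^\eps\|_s<\infty\quad\text{for all }s.
\]
For each $\eps\in[0,1]$ and each $T$ there is at most one solution on $[0,T]$ with this initial value.
\end{thm}

\begin{thm}[hydrostatic limit]\label{thm:limit}\mbox{}\\
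Assume (A), and let $U^0$ be a solution for $\eps=0$ on some interval $[0,T]$, with initial value $(h_0,v_0)$.
\begin{enumerate}[(a)]
\item Let $(h_0^\eps,v_0^\eps)$, $\eps\in(0,1]$, be data such that, for every $s$,
\[
d_s(\eps):=\|h_0^\eps-h_0\|_{\rH^s(\T^2)}+\|v_0^\eps-v_0\|_{\rH^s(\T^2;\rH^1(0,1))}
\]
is bounded and tends to $0$ with $\eps$. Then there is $\eps_0>0$ such that for $\eps\le\eps_0$ the solution $U^\eps$ with these data exists on $[0,T]$, and
\[
\|U^\eps-U^0\|_s\le C_s\big(\eps^2+d_{s+9r}(\eps)\big)\quad\text{for all }s.
\]
\item If $(h_0^\eps,v_0^\eps)=(h_0,v_0)$, there are $U_1,U_2,\ldots\in{}_0\E_Z^\infty$, independent of $\eps$, such that
\[
\Big\|U^\eps-U^0-\sum_{j=1}^n\eps^{2j}U_j\Big\|_s\le C_{s,n}\,\eps^{2n+2}\quad\text{for all }s,n\ge0\text{ and }\eps\le\eps_0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
In the situation of (b), the formula $w=W_hv$ and \eqref{eq:q} give, for every $\alpha$,
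\[
\|\partial_x^\alpha(h^\eps-h^0,v^\eps-v^0,w^\eps-w^0)\|_{\rL^\infty((0,T)\times S)}
+\|\partial_x^\alpha q^\eps\|_{\rL^2(0,T;\rH^1(S))}\le C_\alpha\eps^2 .
\]
So the vertical velocity converges at the same rate, and the pressure is hydrostatic up to $O(\eps^2)$.
\end{rem}

\begin{rem}
The error is exactly of order $\eps^2$ unless $U_1=0$. For \eqref{V1} the map $\cN_\eps$ is affine in $\eps^2$. The proof then shows that $U_1=0$ only if $U^0$ itself solves \eqref{eq:NS}--\eqref{eq:bc} for every $\eps$.
\end{rem}

\begin{rem}
Horizontal smoothness, positive depth and the slip condition are used in the proof. We make no claim about a no-slip bottom or about the interval $[0,\infty)$.
\end{rem}

\section{The good unknown and hydrostatic Lagrangian coordinates}\label{sec:lag}

In this section and the next we fix $T$, $R$, $\eps\in[0,1]$ and
\begin{equation}\label{eq:base}
U=(h,v)\in\E_Z^\infty\quad\text{with}\quad\|U\|_r\le R,\quad h\ge1/R .
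\end{equation}
The pair $U$ need not be a solution. The constants in $\lesssim$ depend only on $T,R,b,g,\kappa,\lambda$, and never on $\eps$. By $\ell_2,\ell_4\ge1$ we denote functions of $t$, changing from line to line, with $\|\ell_2\|_{\rL^2_t}+\|\ell_4\|_{\rL^4_t}\lesssim1$. The norm of $\rH^s(\T^2)$ is written $|\cdot|_s$, and a repeated index $j$ is summed over $1,2$.

Let $A_j\in\R^2$ be the horizontal part of $\Sigma_0(\nabla^hv)e_j$ at $\sigma=1$. The embeddings of Section~\ref{sec:prelim} yield
\begin{equation}\label{eq:coef}
\begin{gathered}
|(h,Zh,u,\omega,\ds\omega)|+\|(\ds u,Z\ds u)\|_{\rL^2_\sigma}\lesssim1,\qquad |A_j|+|ZA_j|\lesssim\ell_4,\\
|\dt h|+\|\dt u\|_{\rL^2_\sigma}+\|u\|_{\rH^2_\sigma}\lesssim\ell_2,\qquad \|q\|_{\rH^1_\sigma}\lesssim\eps^2\ell_2,
\end{gathered}
\end{equation}
uniformly in $x$. For $r$ large, the same bounds hold for any fixed number of $x$-derivatives.

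\subsection{Energy spaces}
Let $\cD=\dv_x\cI$. We define Hilbert spaces $\sH,\sV$ of $\R^2$-valued functions on $S$, and a Hilbert space $\sB$ of functions on $\T^2$, by the norms
\[
\|\psi\|_\sH^2=\|\psi\|_{\rL^2}^2+\eps^2\|\cD\psi\|_{\rL^2}^2,\qquad
\|\psi\|_\sV^2=\|\psi\|_{\rH^1}^2+\eps_*^2\|\nabla_x\cD\psi\|_{\rL^2}^2,\qquad
|\zeta|_\sB^2=|\zeta|_0^2+\eps^2|\zeta|_{1/2}^2 .
\]
These norms are invariant under translations in $x$, and smooth functions are dense. We use the Gelfand triple $\sV\subset\sH\subset\sV^*$.

Let $\chi$ be a linear combination of $\cD\psi$, $\psi$ and $\cI\psi$ with smooth coefficients, for instance $\chi=W_h\psi$. Then
\begin{equation}\label{eq:chi}
\eps\|\chi\|_{\rL^2}\lesssim\|\psi\|_\sH,\qquad
\|\chi\|_{\rL^2}+\|\ds\chi\|_{\rL^2}+\eps_*\|\nabla_x\chi\|_{\rL^2}+\eps\sup_\sigma|\chi|_{1/2}\lesssim\|\psi\|_\sV .
\end{equation}
The last term is bounded by means of $\eps^2\le\eps_*$ and
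\[
\sup_\sigma|\chi|_{1/2}^2\lesssim(\|\chi\|_{\rL^2}+\|\nabla_x\chi\|_{\rL^2})(\|\chi\|_{\rL^2}+\|\ds\chi\|_{\rL^2}).
\]
In particular,
\begin{equation}\label{eq:avg}
\|MJ_h\psi\|_{\rH^1}+\|M_*J_h\psi\|_{\rH^1}+|\dv_x(h\overline\psi)|_\sB\lesssim\|\psi\|_\sV .
\end{equation}

The kinetic energy defines the form $m(y,\psi)=\int_ShMJ_hy\cdot J_h\psi$, and $m(\psi,\psi)$ is uniformly equivalent to $\|\psi\|_\sH^2$. We have $m(y,\psi)=\int_S\mathcal My\cdot\psi$, where
\begin{equation}\label{eq:massop}
\mathcal My=\Lambda_0y-\eps^2h\dv_x(h\cI y)\nabla_x\varphi+\eps^2h\,\cI^*\nabla_x(hW_hy),\qquad
\Lambda_0=h(\Id+\eps^2\nabla_x\varphi\otimes\nabla_x\varphi).
\end{equation}

\begin{lem}\label{lem:mass}
The following assertions hold uniformly in $\eps$ and $t$.
\begin{enumerate}[(a)]
\item The selfadjoint operator in $\sH$ associated with $m$ is an isomorphism of $\sV$ and of $\sV^*$.
\item If the coefficients of $m$ are differentiated in $t$ or $x$, the associated operator is bounded on $\sV$ and on $\sV^*$ by a fixed $\mathrm C^k_{x,\sigma}$-norm of the new coefficients.
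\item We have $|\int_Sy\cdot\psi|\lesssim\|y\|_{\sV^*}\|\psi\|_{\rH^1}$ for $y\in\sH$ and $\psi\in\rH^1(S)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for $y\in\sH$,
\begin{equation}\label{eq:massreg}
m(y,\psi)=\int_S(G_0\cdot\psi+\eps^2G_1\cD\psi)\ \text{ for all }\psi\in\sH
\quad\Longrightarrow\quad\|y\|_\sV\lesssim\|(G_0,G_1)\|_{\rH^1}.
\end{equation}
Coercivity and difference quotients in $x$ bound $\|y\|_\sH+\|\nabla_xy\|_\sH$. Since $\eps_*\le\eps$, it remains to bound $\ds y$. Solve the equation $\mathcal My=G_0-\eps^2\cI^*\nabla_xG_1$ for the term $\Lambda_0y$ in \eqref{eq:massop}. The $\sigma$-derivative of each of the other terms is already bounded in $\rL^2$. This proves \eqref{eq:massreg}. The implication also holds for the scalar product of $\sH$, which is the form $m$ with $h=1$ and $b=0$.

All forms in question have the shape
\[
n(y,\psi)=\int_S\big(\eps^2c\,\cD y\,\cD\psi+\eps^2\cD y\,B_1\psi+\eps^2B_1y\,\cD\psi+B_2y\cdot\psi\big).
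\]
Here $c$ is independent of $\sigma$, and $B_1,B_2$ are built from $\cI$, $\cI^*$ and smooth multipliers. Let $m_1$ be either $m$ or the scalar product of $\sH$, with leading coefficient $c_1=h^3$ or $c_1=1$. Suppose $m_1(y_1,\cdot)=n(y,\cdot)$ with $y\in\sV$. Then $y_1-(c/c_1)y$ satisfies the hypothesis of \eqref{eq:massreg} for $m_1$, with
\[
\|(G_0,G_1)\|_{\rH^1}\le C\big(\|y\|_{\rH^1}+\eps^2\|\cD y\|_{\rH^1}\big)\le C\|y\|_\sV ,
\]
where $C$ is linear in the norms of the coefficients of $n$. This gives (a) and (b) on $\sV$, and duality gives them on $\sV^*$. Assertion (c) follows from \eqref{eq:massreg} for the scalar product of $\sH$ with $G_1=0$.
\end{proof}

\subsection{The surface corrector}
A variation $\zeta$ of the depth produces the boundary term $\int_{\sigma=1}\zeta A_j\cdot\partial_j\psi$ in the linearization of \eqref{eq:weak}. This term is not bounded on $\sB\times\sV$ uniformly in $\eps$. We cancel it by a Poisson operator.

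Let $\cP^\mu$ be the class of symbols $k(t,x,\sigma,\xi)$, $\xi\in\mathbb Z^2$, such that for some $c>0$
\[
|\partial_x^\alpha\ds^ik|\le C_{\alpha,i}\,\ell_4(t)\langle\xi\rangle^{\mu+i}e^{-c(1-\sigma)|\xi|}.
\]
In all cases below, $1/c$ and any fixed number of the $C_{\alpha,i}$ are $\lesssim1$. Put $\Op(k)\zeta=\sum_\xi k\,\widehat\zeta(\xi)e^{ix\cdot\xi}$. For $k\in\cP^\mu$ and $|s|\le1$,
\begin{equation}\label{eq:poisson}
\sup_\sigma|\Op(k)\zeta|_s\lesssim\ell_4|\zeta|_{s+\mu},\qquad
\|\Op(k)\zeta\|_{\rL^2_\sigma\rH^s_x}\lesssim\ell_4|\zeta|_{s+\mu-1/2}.
\end{equation}
For symbols independent of $x$ this is Plancherel's theorem. The general case follows by expanding $k$ in its rapidly convergent Fourier series in $x$. Applying $\partial_j$ or $\ds$ to $\Op(k)\zeta$ raises the order by one. Applying $\cI$, or multiplying by $1-\sigma$, lowers it by one.

\begin{lem}\label{lem:corr}
There is a real operator $\cK=\Op(k)$ with $k,Zk\in\cP^0$ such that, for smooth $\zeta$, $\psi\in\sV$ and $\Psi=J_h\psi$,
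\begin{equation}\label{eq:corr}
\Big|\int_Sh\,a_\eps(\nabla^hJ_h\cK\zeta,\nabla^h\Psi)+\int_{\sigma=1}\zeta A_j\cdot\partial_j\psi\Big|\lesssim\ell_4|\zeta|_\sB\|\psi\|_\sV .
\end{equation}
The symbol of $J_h\cK$ and its $Z$-derivative also belong to $\cP^0$, and
\begin{equation}\label{eq:gain}
|\dv_x(h\overline{\cK\zeta})|_\sB\lesssim\ell_4|\zeta|_\sB .
\end{equation}
\end{lem}

\begin{proof}
{\em Step 1: the symbol.} Fix $h>0$, $n\in\R^2$ and a unit vector $e\in\R^2$. For $y\in\rH^1(0,\infty;\mathbb C^2)$ define the $2\times3$ matrix
\[
\mathbf gy=(iy\otimes e+h^{-1}y'\otimes n,\ -h^{-1}y').
\]
Extend $a_0$ sesquilinearly. Since $|\sym(y\otimes e)|^2\ge|y|^2/2$, both laws satisfy $a_0(\mathbf gy,\mathbf gy)\ge c(|y|^2+|y'|^2)$, locally uniformly in the parameters. By the Lax--Milgram lemma, for $A\in\mathbb C^2$ there is a unique $y=K(h,n,e;\cdot)A$ with
\[
\int_0^\infty h\,a_0(\mathbf gy,\mathbf gy_1)\,d\varrho=(A,y_1(0))_{\mathbb C^2}\quad\text{for all }y_1\in\rH^1(0,\infty;\mathbb C^2).
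\]
Coercivity persists after conjugation with $e^{c\varrho}$ for small $c>0$. Hence $K$ is a smooth function of the parameters with values in $e^{-c\varrho}\rH^1$. It solves a second order system with constant coefficients and invertible leading coefficient. Thus all of its derivatives decay like $e^{-c\varrho}$. We set $k=0$ for $\xi=0$, and otherwise
\[
k=K\Big(h,\nabla_x(b+h),\frac{\xi}{|\xi|};(1-\sigma)|\xi|\Big)\frac{i\xi_j}{|\xi|}A_j .
\]
By \eqref{eq:coef} we have $k,Zk\in\cP^0$. Replacing $\xi$ by $-\xi$ conjugates $k$, so $\cK$ is real. Since $\cI k\in\cP^{-1}$, the operator $\dv_x(h\cI\cK\,\cdot)$ has order zero. This proves the assertion on $J_h\cK$. Evaluation at $\sigma=1$ gives \eqref{eq:gain}.

{\em Step 2: the form $a_0$.} By \eqref{eq:div},
\[
\int_Sh\,a_0(\nabla^h\cK\zeta,\nabla^h\psi)
=-\int_Sh\big(\dv^h\Sigma_0(\nabla^h\cK\zeta)\big)_\rH\cdot\psi+\Big[\int_{\T^2}\big(\Sigma_0(\nabla^h\cK\zeta)N\big)_\rH\cdot\psi\Big]_{\sigma=0}^{\sigma=1}.
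\]
Suppose that the coefficients and the symbol are frozen at a point of the surface. By Step 1, the interior expression then vanishes on $ke^{ix\cdot\xi}$, and the conormal derivative at $\sigma=1$ equals $i\xi_jA_je^{ix\cdot\xi}$. Every remaining term contains a derivative of a coefficient, an $x$-derivative of $k$, or the factor $\nabla_x\varphi-\nabla_x(b+h)=-(1-\sigma)\nabla_xh$. It is therefore of lower order.

Thus the interior operator has a symbol in $\cP^1$. By \eqref{eq:poisson} it maps $\rL^2_x$ to $\rL^2_\sigma\rH^{-1/2}_x$. At $\sigma=1$ we obtain $A_j\partial_j\zeta$ plus an operator of order zero, and at $\sigma=0$ the symbol decays exponentially in $\xi$. Finally,
\[
\int_{\sigma=1}(A_j\partial_j\zeta\cdot\psi+\zeta A_j\cdot\partial_j\psi)=-\int_{\sigma=1}\zeta\,\partial_jA_j\cdot\psi .
\]
So the left-hand side of \eqref{eq:corr}, with $a_0$ in place of $a_\eps$, is $\lesssim\ell_4|\zeta|_0\|\psi\|_{\rH^1}$.

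{\em Step 3: the form $a_\eps-a_0$.} Write $\Psi=(\psi,\chi)$. By \eqref{eq:poisson}, $\|J_h\cK\zeta\|_{\rH^1}\lesssim\ell_4|\zeta|_{1/2}$. Hence the terms containing $\nabla^hW_h\cK\zeta$ are $\lesssim\eps_*\ell_4|\zeta|_{1/2}\|\psi\|_\sV$. This settles \eqref{V1}. For \eqref{V2} there remains
\[
\eps^2\int_S\ds\cK\zeta\cdot(\nabla_x\chi-\nabla_x\varphi\,\dz\chi)
=\eps^2\Big[\int_{\T^2}\cK\zeta\cdot\nabla_x\chi\Big]_{\sigma=0}^{\sigma=1}
+\eps^2\int_S(\dv_x\cK\zeta-\nabla_x\varphi\cdot\dz\cK\zeta)\,\ds\chi .
\]
This is $\lesssim\ell_4\,\eps|\zeta|_{1/2}\big(\eps\sup_\sigma|\chi|_{1/2}+\|\ds\chi\|_{\rL^2}\big)$, and \eqref{eq:chi} completes the proof.
\end{proof}

\subsection{The flow of the columns}
For a variation $\dot U=(\zeta,\dot v)$ of $U$ we introduce the unknown
\begin{equation}\label{eq:V}
V=\dot v-\cR\zeta,\qquad \cR\zeta:=\sigma\zeta\dz v+\cK\zeta .
\end{equation}
Let $v_\Gamma=v|_{\sigma=1}$. Since $\int_0^1\sigma\ds v=v_\Gamma-\overline v$, the linearized continuity equation with right-hand side $G_1$ reads
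\begin{equation}\label{eq:zeta}
\dt\zeta+\dv_x(v_\Gamma\zeta)+\dv_x(h\overline{\cK\zeta})+\dv_x(h\overline V)=G_1 .
\end{equation}
Following \cite{HIRZ}, we integrate it along a two-dimensional flow. In view of \eqref{eq:zeta}, the appropriate flow is
\begin{equation}\label{eq:flow}
\dt X(t,y)=v_\Gamma(t,X(t,y)),\qquad X(0,y)=y\in\T^2 .
\end{equation}
We use the spaces
\[
\mathbb B=\{\zeta\in\rL^\infty_t\sB\cap \mathrm W^{1,4}_t\rH^{-1}_x:\zeta(0)=0\},\qquad
\mathbb V=\{V\in\rL^2_t\sV\cap\rH^1_t\sV^*:V(0)=0\},
\]
and put $\mathcal E_V(t)^2=\sup_{[0,t]}\|V\|_\sH^2+\int_0^t\|V\|_\sV^2$.

\begin{lem}\label{lem:transport}
Let $V\in\rL^2_t\sV\cap \mathrm C_t\sH$, and let $G_1\in\rL^2_t\sB\cap\rL^4_t\rH^{-1}_x$ have norm $\gamma$. Then \eqref{eq:zeta} has a unique solution $\zeta\in\mathbb B$, and
\[
|\zeta(t)|_\sB\lesssim\gamma+\mathcal E_V(t),\qquad
|\dt\zeta(t)|_{-1}+|\zeta(t)/t|_{-1}\lesssim\ell_4(t)\big(\gamma+\mathcal E_V(t)\big).
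\]
The function $\ell_4$ may depend on $G_1$, but not on $V$.
\end{lem}

\begin{proof}
By \eqref{eq:coef}, the operator $\Pi(t)\zeta=\det(\nabla X)\,\zeta\circ X$ and its inverse are uniformly bounded on $\rL^2$ and $\rH^1$, and hence on $\sB$. For $\zeta^\sharp=\Pi\zeta$, equation \eqref{eq:zeta} is the ordinary differential equation
\[
\dt\zeta^\sharp=-\Pi\dv_x\big(h\overline{\cK\Pi^{-1}\zeta^\sharp}\big)+\Pi\big(G_1-\dv_x(h\overline V)\big)
\]
in $\sB$. By \eqref{eq:gain} its coefficient has norm $\lesssim\ell_4$, and \eqref{eq:avg} bounds its source term. This gives existence, uniqueness and the first estimate. Equation \eqref{eq:zeta} then yields $|\dt\zeta|_{-1}\lesssim|G_1|_{-1}+\ell_4|\zeta|_0+\|V\|_\sH$. The bound for $\zeta/t$ follows from Hardy's inequality in $\rL^4_t$, because $\mathcal E_V$ is nondecreasing.
\end{proof}

\section{Linear Theory: A Compressible Hydrostatic Stokes System}\label{sec:lin}

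\subsection{The linearized momentum equation}
Let $L=(L_1,L_2)=\cN_\eps'(U)$, let $\dot U=(\zeta,\dot v)$ and put $\vartheta=\sigma\zeta$. The variation of $w$ is $\dot w=W_h\dot v+v\cdot\nabla_x\vartheta-\dv_x(\zeta\cI v)$. From $\cI(\sigma\ds v)=\sigma v-\cI v$ and $\dv^hu=0$ we obtain
\begin{equation}\label{eq:udot}
\dot u=J_h(\dot v-\vartheta\dz v)+\vartheta\dz u .
\end{equation}
We now differentiate \eqref{eq:weak} for fixed $\psi$. The variation of $\nabla^hu$ is $\nabla^h(\dot u-\vartheta\dz u)+\vartheta\dz\nabla^hu$. For fixed $\Psi$, the $j$-th column of $h\nabla^h\Psi$ varies by $\ds\vartheta\,\partial_j\Psi-\partial_j\vartheta\,\ds\Psi$, and the third column does not vary. The field $\Psi=J_h\psi$ itself varies by $(0,\dot\chi)$, where $\dot\chi=\psi\cdot\nabla_x\vartheta-\dv_x(\zeta\cI\psi)$ vanishes at $\sigma=0$. By \eqref{eq:q}, this last variation contributes
\[
\int_Sq\,\ds\dot\chi=\int_Sq\,(\ds\psi\cdot\nabla_x\vartheta-\ds\vartheta\dv_x\psi).
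\]
With $\Theta_j=(\Sigma-q\,\Id)e_j$ we arrive at
\begin{equation}\label{eq:L2}
\begin{aligned}
\langle L_2\dot U,\psi\rangle
={}&\int_SM\Big(hD_t\dot u+\zeta\dt u+(\zeta v+h\dot v)\cdot\nabla_xu-\dv_x\big(\zeta\cI\widetilde v+h\cI\widetilde{\dot v}\big)\ds u\Big)\cdot\Psi\\
&+\int_Sh\,a_\eps\big(\nabla^h(\dot u-\vartheta\dz u)+\vartheta\dz\nabla^hu,\nabla^h\Psi\big)
+\int_S\Theta_j\cdot(\ds\vartheta\,\partial_j\Psi-\partial_j\vartheta\,\ds\Psi)\\
&+g\int_S\big(\zeta\nabla_x(b+h)+h\nabla_x\zeta\big)\cdot\psi+\kappa\int_{\sigma=0}\dot v\cdot\psi .
\end{aligned}
\end{equation}
We use the right-hand side as the definition of $L_2$ for directions which are smooth in $x$ but less regular in $(t,\sigma)$. Define the forms $\mathfrak a$ and $\mathfrak b$ by
\[
\langle L_2(0,V),\psi\rangle=m(\dt V,\psi)+\mathfrak a(V,\psi),\qquad \langle L_2(\zeta,\cR\zeta),\psi\rangle=\mathfrak b(\zeta,\psi).
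\]
By Lemma~\ref{lem:mass}, $m$ extends to $\sV^*\times\sV$. In the unknowns \eqref{eq:V}, the equation $L\dot U=(G_1,G_2)$ consists of \eqref{eq:zeta} and
\begin{equation}\label{eq:mom}
m(\dt V,\psi)+\mathfrak a(V,\psi)+\mathfrak b(\zeta,\psi)=\langle G_2,\psi\rangle,\qquad\psi\in\sV .
\end{equation}

\begin{lem}\label{lem:forms}
The forms $\mathfrak a$ and $\mathfrak b$ satisfy
\begin{gather}
|\mathfrak a(V,\psi)|\lesssim(\|V\|_\sV+\ell_2\|V\|_\sH)\|\psi\|_\sV,\qquad
\|V\|_\sV^2\lesssim\mathfrak a(V,V)+\ell_2\|V\|_\sH^2,\label{eq:a}\\
|\mathfrak b(\zeta,\psi)|\lesssim\big(\ell_2|\zeta|_\sB+\ell_4|\dt\zeta|_{-1}+\ell_4|\zeta/t|_{-1}\big)\|\psi\|_\sV .\label{eq:b}
\end{gather}
In particular, they extend to $V\in\mathbb V$ and $\zeta\in\mathbb B$.
\end{lem}

\begin{proof}
By \eqref{eq:L2},
\begin{align*}
\mathfrak a(V,\psi)={}&\int_Sh\,a_\eps(\nabla^hJ_hV,\nabla^h\Psi)+\kappa\int_{\sigma=0}V\cdot\psi+\int_ShM(v\cdot\nabla_x+\omega\ds)J_hV\cdot\Psi\\
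&+\int_SM\big(h(\dt J_h)V+hV\cdot\nabla_xu-\dv_x(h\cI\widetilde V)\ds u\big)\cdot\Psi .
\end{align*}
The first line is $\lesssim\|V\|_\sV\|\psi\|_\sV$ by \eqref{eq:aeps}, \eqref{eq:chi} and \eqref{eq:avg}. In the second line, the first term is $\lesssim\ell_2\|V\|_\sH\|\psi\|_\sH$. The other two are $\lesssim\|V\|_\sH\|\psi\|_\sV$, after an integration by parts in $x$ in the last one.

Now let $\psi=V$. The transport term is $\lesssim\|V\|_\sH^2$, since $\omega$ vanishes at $\sigma=0,1$. We apply Korn's inequality \cite{Ni} to $M_*J_hV$ in $\Omega(t)$. Together with \eqref{eq:aeps} it gives
\[
\|V\|_\sV^2\lesssim\int_Sh\,a_\eps(\nabla^hJ_hV,\nabla^hJ_hV)+\|V\|_\sH^2 .
\]
The constant is uniform, because Korn's inequality written on $S$ is stable under $\mathrm C^1$-small changes of $h$, and the admissible depths $h(t)$ are precompact in $\mathrm C^1$. This proves \eqref{eq:a}.

For \eqref{eq:b} we insert $\dot v=\cR\zeta$ in \eqref{eq:L2}. Then $\dot u=J_h\cK\zeta+\sigma\zeta\dz u$ by \eqref{eq:udot}. Whenever $\dt$ falls on a coefficient we write $\dt=t^{-1}Z$. By \eqref{eq:coef} and \eqref{eq:poisson},
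\begin{equation}\label{eq:Rzeta}
\|\dot u\|_{\rL^2}\lesssim\ell_4|\zeta|_0,\qquad
\|\dt\dot u\|_{\rL^2_\sigma\rH^{-1}_x}\lesssim\ell_4\big(|\dt\zeta|_{-1}+|\zeta/t|_{-1}\big).
\end{equation}
In the first line of \eqref{eq:L2} we integrate by parts to remove $v\cdot\nabla_x+\omega\ds$ and $\dv_x$ from the unknowns. No boundary terms occur. Since $\|M\Psi\|_{\rH^1}\lesssim\|\psi\|_\sV$, that line satisfies \eqref{eq:b}. So does the third line, after an integration by parts in $x$. The term containing $\vartheta\dz\nabla^hu$ is $\lesssim\ell_2|\zeta|_0\|\psi\|_\sV$. Next,
\[
\int_S\Theta_j\cdot(\ds\vartheta\,\partial_j\Psi-\partial_j\vartheta\,\ds\Psi)
=\int_{\sigma=1}\zeta\,\Theta_j\cdot\partial_j\Psi+\int_S\vartheta\,(\partial_j\Theta_j\cdot\ds\Psi-\ds\Theta_j\cdot\partial_j\Psi).
\]
By \eqref{eq:coef}, $\Theta_j-\Sigma_0(\nabla^hv)e_j$ is $O(\eps^2\ell_2)$ in $\rH^1_\sigma$. In particular this holds for the third component of $\Theta_j$. Hence the integral over $S$ is $\lesssim\ell_2|\zeta|_0\|M\Psi\|_{\rH^1}$. By \eqref{eq:chi}, the boundary integral equals $\int_{\sigma=1}\zeta A_j\cdot\partial_j\psi$ up to an error
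\[
\lesssim\ell_2\,\eps|\zeta|_{1/2}\ \eps\sup_\sigma|\Psi|_{1/2}\lesssim\ell_2|\zeta|_\sB\|\psi\|_\sV .
\]
The two remaining terms are those estimated in \eqref{eq:corr}.
\end{proof}

\subsection{Solutions in the energy space}
Let $\mathbb G=(\rL^2_t\sB\cap\rL^4_t\rH^{-1}_x)\times\rL^2_t\sV^*$. A function depending linearly on $F\in\F^\infty$ is called \emph{tame} in a given space if, for every $s$, its $x$-derivatives of order at most $s$ are bounded in that space by
\[
C_s\big([F]_{s+r}+\|U\|_{s+r}[F]_r\big),
\]
with $C_s$ independent of $\eps$ and of $U$ in \eqref{eq:base}. By interpolation, bounds of this type are preserved under composition, with a larger $r$.

\begin{lem}\label{lem:energy}
For $G=(G_1,G_2)\in\mathbb G$ the system \eqref{eq:zeta}, \eqref{eq:mom} has a unique solution $(\zeta,V)\in\mathbb B\times\mathbb V$, and
\begin{equation}\label{eq:energy}
\|(\zeta,V)\|_{\mathbb B\times\mathbb V}\lesssim\|G\|_{\mathbb G}.
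\end{equation}
The same holds on each interval $(0,t)\subset(0,T)$, with the same constant. If $G=F=(0,F_2)\in\F^\infty$, then $(\zeta,V)$ is tame in $\mathbb B\times\mathbb V$.
\end{lem}

\begin{proof}
{\em Step 1: existence and uniqueness.} Consider first \eqref{eq:mom} without the term $\mathfrak b$. We have \eqref{eq:a} and $|(\dt m)(V,\psi)|\lesssim\ell_2\|V\|_\sH\|\psi\|_\sH$. Galerkin's method and Gronwall's lemma therefore give a solution in $\rL^2_t\sV\cap\rL^\infty_t\sH$. By Lemma~\ref{lem:mass} it lies in $\mathbb V$. It is unique by the energy identity, and
\begin{equation}\label{eq:parab}
\mathcal E_V(t)^2+\int_0^t\|\dt V\|_{\sV^*}^2\lesssim\int_0^t\|G_2\|_{\sV^*}^2 .
\end{equation}
Given $V$, let $\zeta$ be the solution from Lemma~\ref{lem:transport}, and let $V^+$ solve \eqref{eq:mom} with this $\zeta$. Since $\ell_4^2$ is bounded in $\rL^2_t$, the estimates \eqref{eq:b} and \eqref{eq:parab} give
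\[
\mathcal E_{V^+}(t)^2\lesssim\|G\|_{\mathbb G}^2+\int_0^t\ell_2^2\,\mathcal E_V^2 .
\]
Differences satisfy this inequality with $G=0$. Hence some power of the map $V\mapsto V^+$ is a contraction of $\rL^2_t\sV\cap \mathrm C_t\sH$. Gronwall's lemma gives \eqref{eq:energy} for the fixed point. The argument applies on every interval $(0,t)$.

{\em Step 2: commutators.} Write the system as $((\dt+v_\Gamma\cdot\nabla_x)\zeta,0)+\mathcal A(\zeta,V)=G$. We have shown that $\mathcal A:\mathbb B\times\mathbb V\to\mathbb G$ is bounded. In the proofs of Lemmas~\ref{lem:corr} and \ref{lem:forms}, all cancellations were exact identities. They express $\mathcal A$ as a finite sum of terms which are multilinear in certain coefficients and symbols and otherwise invariant under translations in $x$. Each term was then bounded by a product of norms of these coefficients and symbols. For the term $m(\dt V,\cdot)$ such a bound is Lemma~\ref{lem:mass}(b).

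Let $\mathcal A^{(\beta)}$ be obtained by applying $\partial_x^\beta$ to the coefficients and symbols according to Leibniz' rule. The same bounds, the chain rule and interpolation give
\begin{equation}\label{eq:comm}
\|\mathcal A^{(\beta)}\|_{\mathbb B\times\mathbb V\to\mathbb G}\le C_\beta(1+\|U\|_{r+|\beta|}),
\end{equation}
uniformly in $\eps$.

{\em Step 3: horizontal regularity.} Let $G=F=(0,F_2)\in\F^\infty$. Step 1 can be repeated in the spaces with $s$ derivatives in $x$, with constants depending on higher norms of $U$. Indeed, $\Pi(t)$ and $\Op(k)$ act on all Sobolev spaces, so Lemma~\ref{lem:transport} carries over. The bound \eqref{eq:b} carries over by Leibniz' rule, and \eqref{eq:parab} by difference quotients and induction on $s$. Thus
\[
n_s:=\sum_{|\alpha|\le s}\|\partial_x^\alpha(\zeta,V)\|_{\mathbb B\times\mathbb V}<\infty .
\]
For $|\alpha|=s$, the pair $\partial_x^\alpha(\zeta,V)$ solves the system with right-hand side
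\[
\partial_x^\alpha F-\sum_{0<\beta\le\alpha}\binom\alpha\beta\Big(\mathcal A^{(\beta)}\partial_x^{\alpha-\beta}(\zeta,V)+\big(\partial_x^\beta v_\Gamma\cdot\nabla_x\partial_x^{\alpha-\beta}\zeta,0\big)\Big).
\]
Only the transport terms with $|\beta|=1$ are not controlled by $n_{s-1}$. Their norm on $(0,t)$ is at most $C_s\|\nabla_x^s\zeta\|_{\rL^4(0,t;\sB)}$. They are absorbed by applying \eqref{eq:energy} on $(0,t)$ and Gronwall's lemma. With \eqref{eq:comm} we obtain
\[
n_s\le C_s\Big([F]_s+\sum_{i=1}^s(1+\|U\|_{r+i})\,n_{s-i}\Big).
\]
Induction and interpolation yield $n_s\le C_s([F]_s+\|U\|_{r+s}[F]_0)$.
\end{proof}

\subsection{Inversion of the linearized operator}
Horizontal derivatives may now be spent freely. The remaining regularity comes from a parabolic problem on each vertical column.

\begin{prop}\label{prop:lin}
Let $U$ satisfy \eqref{eq:base} and let $\eps\in[0,1]$. Then $L=\cN_\eps'(U)$ is bijective from ${}_0\E^\infty$ to $\F^\infty$ and from ${}_0\E_Z^\infty$ to $\F_Z^\infty$. For all $s$,
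\begin{align}
[L^{-1}F]_s&\le C_s\big([F]_{s+r}+\|U\|_{s+r}[F]_r\big),\label{eq:tame0}\\
\|L^{-1}F\|_s&\le C_s\big(\|F\|_{s+r}+\|U\|_{s+r}\|F\|_r\big),\label{eq:tame}
\end{align}
where $C_s$ depends on $R$, but not otherwise on $U$, and not on $\eps$. If $F$ vanishes on $(0,t_1)$, then so does $L^{-1}F$.
\end{prop}

\begin{proof}
{\em Step 1: a weak solution.} Let $F=(F_1,F_2)\in\F^\infty$. By Lemma~\ref{lem:moser} we may subtract $(\int_0^tF_1,0)$ from the unknown and assume $F_1=0$. Let $(\zeta,V)$ be the solution from Lemma~\ref{lem:energy} and put $\dot v=V+\cR\zeta$.

The function $\zeta$ is tame in $\mathrm W^{1,4}_t\rL^2_x$. As in \eqref{eq:Rzeta}, it follows that $\cR\zeta$ is tame in $\rL^2_t\rH^1(S)\cap\rH^1_t\rL^2(S)$. Also $t^{-1}\cR\zeta\in\rL^2_t\rL^2(S)$, so $\cR\zeta$ vanishes at $t=0$. By Lemma~\ref{lem:mass}(c), $\dot v$ is tame in $\rL^2(\T^2;\sE_w^2)$. It satisfies $\dot v(0)=0$, $L_1(\zeta,\dot v)=0$ and
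\begin{equation}\label{eq:vdot}
m(\dt\dot v,\psi)+\mathfrak a(\dot v,\psi)=\langle F_2-L_2(\zeta,0),\psi\rangle .
\end{equation}
Since $(\zeta,0)$ is tame in $\E^0$, the right-hand side is tame in $\rL^2(\T^2;\sF^2)$ by Lemma~\ref{lem:moser}.

{\em Step 2: vertical regularity.} For $y\in\R^2$ let $\tau(y)=(y,y\cdot\nabla_x\varphi)$. Define the symmetric matrix $\Lambda_1$ by
\[
\Lambda_1y\cdot y_1=h^{-1}a_\eps(\tau(y)\otimes N,\tau(y_1)\otimes N).
\]
Since $\tau(y)\cdot N=0$, it is uniformly positive definite by \eqref{eq:aeps}. We claim that \eqref{eq:vdot} can be written as
\begin{equation}\label{eq:column}
\langle\dt\dot v,\Lambda_0\psi\rangle+\int_S\Lambda_1\ds\dot v\cdot\ds\psi=\langle G,\psi\rangle,
\end{equation}
where the first pairing extends that of $\rL^2(S)$ and $G$ is tame in $\rL^2(\T^2;\sF^2)$. There are three groups of terms to check.

First, the last two terms of \eqref{eq:massop} map $\rL^2_\sigma$ to $\rH^1_\sigma$ at the cost of two $x$-derivatives. By duality they turn $\dt\dot v\in\rL^2_t(\rH^1_\sigma)'$ into an element of $\rL^2_t\rL^2_\sigma$.

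Second, $\nabla^hJ_h\psi$ is the sum of $h^{-1}\tau(\ds\psi)\otimes N$ and a differential operator in $x$ applied to $(\psi,\cI\psi)$. The coefficients are $\rH^1$ in $t$ and smooth in $\sigma$. So every viscous term other than the one displayed in \eqref{eq:column} contains at most one $\sigma$-derivative. We move all derivatives off $\psi$. This leaves an interior term in $\rL^2_t\rL^2_\sigma$ and traces of $x$-derivatives of $\dot v$ and $\cI\dot v$. These traces, and the drag term, belong to $\rH^{1/4}_t$.

Third, the other terms of $\mathfrak a$ give elements of $\rL^2_t\rL^2_\sigma$, by \eqref{eq:coef} and $\sE_w\hookrightarrow\rL^\infty_t\rL^2_\sigma$. This proves the claim.

For each $x$, \eqref{eq:column} is the weak form of
\[
\big(\Lambda_0\dt\dot v-\ds(\Lambda_1\ds\dot v),\ -\Lambda_1\ds\dot v|_{\sigma=0},\ \Lambda_1\ds\dot v|_{\sigma=1}\big)=G(x).
\]
The matrices $\Lambda_0,\Lambda_1$ are symmetric, uniformly positive definite and bounded in $\rH^1_t\mathrm C^1_\sigma$. The operator on the left is therefore an isomorphism from ${}_0\sE^2$ to $\sF^2$, with uniform bounds. To see this, lift the boundary data, test the Galerkin equations with the time derivative, and recover the second $\sigma$-derivative from the equation. Weak solutions in $\sE_w^2$ are unique, so $\dot v(x)\in\sE^2$. Derivatives in $x$ of the coefficients give bounded operators from $\sE^2$ to $\sF^2$. The induction used in Lemma~\ref{lem:energy} then shows that $\dot v$ is tame in $\rL^2(\T^2;\sE^2)$. We have found a solution satisfying \eqref{eq:tame0}.

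{\em Step 3: uniqueness.} Suppose $\dot U\in{}_0\E^\infty$ and $L\dot U=0$ on $(0,t_1)$. The first equation shows that $\dt\zeta$ is bounded there, with all $x$-derivatives. Thus $(\zeta,\dot v-\cR\zeta)$ belongs to $\mathbb B\times\mathbb V$ on $(0,t_1)$. It vanishes by Lemma~\ref{lem:energy}.

{\em Step 4: the derivative $Z$.} Let $F\in\F_Z^\infty$ and $\dot U=L^{-1}F$. For $\frac12\le a<1$ write $y_a(t)=y(at)$. The identity $y-y_a=\int_a^1(Zy)_c\,\frac{dc}c$ gives
\[
[U-U_a]_s\lesssim(1-a)\|U\|_s,\qquad [F-F_a]_s\lesssim(1-a)\|F\|_s .
\]
Let $L^a$ be the linearization at $U_a$ of the map obtained from $\cN_\eps$ on replacing $\dt$ by $a^{-1}\dt$. Then $L^a\dot U_a=F_a$, and so
\[
L\,\frac{\dot U-\dot U_a}{1-a}=\frac{F-F_a}{1-a}+\frac{L^a-L}{1-a}\,\dot U_a .
\]
The modified map is affine in $a^{-1}$, and Lemma~\ref{lem:moser} applies to both of its parts. Together with \eqref{eq:tame0}, this bounds $[(\dot U-\dot U_a)/(1-a)]_s$ by the right-hand side of \eqref{eq:tame}, uniformly in $a$. Letting $a\to1$ gives the same bound for $[Z\dot U]_s$.
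\end{proof}

\section{Local well-posedness}\label{sec:local}

We use the following special case of the Nash--Moser--H\"ormander theorem of Baldi and Haus \cite[Theorem 2.1]{BH}, with Fourier truncations as smoothing operators.

\begin{thm}[Baldi--Haus]\label{thm:NM}
Let $\mathcal X,\mathcal Y$ be Hilbert spaces, and write $\|\cdot\|_s$ for the norms of $\rH^s(\T^2;\mathcal X)$ and $\rH^s(\T^2;\mathcal Y)$. Let $\mathcal O$ be a ball around $0$ in $\rH^r(\T^2;\mathcal X)$. Suppose that $\Phi:\mathcal O\cap\rH^{s+r}(\T^2;\mathcal X)\to\rH^s(\T^2;\mathcal Y)$ is of class $\mathrm C^2$ for all $s\ge0$, with
\[
\|\Phi''(y)(y_1,y_2)\|_s\le c_s\big(\|y_1\|_{s+r}\|y_2\|_r+\|y_1\|_r\|y_2\|_{s+r}+\|y\|_{s+r}\|y_1\|_r\|y_2\|_r\big).
\]
Suppose also that for smooth $y\in\mathcal O$ the map $\Phi'(y)$ has a right inverse on smooth functions, with
\[
\|\Phi'(y)^{-1}F\|_s\le c_s\big(\|F\|_{s+r}+\|y\|_{s+r}\|F\|_r\big).
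\]
Then there are $\delta,C_s>0$, depending only on $r$, the radius of $\mathcal O$ and the constants $(c_{s'})_{s'\ge0}$, with the following property. For every smooth $G$ with $\|G\|_{8r}\le\delta$ there is a smooth $y\in\mathcal O$ such that $\Phi(y)=\Phi(0)+G$ and $\|y\|_s\le C_s\|G\|_{s+8r}$ for all $s$.
\end{thm}

\begin{cor}\label{cor:NM}
Let $\mathcal U\subset\E_Z^\infty$ be bounded in every norm $\|\cdot\|_s$, and let $h\ge c>0$ for all $(h,v)\in\mathcal U$. There are $\delta,C_s>0$ such that for all $\eps\in[0,1]$, $U\in\mathcal U$ and $G\in\F_Z^\infty$ with $\|G\|_{8r}\le\delta$ there is $\dot U\in{}_0\E_Z^\infty$ with
\[
\cN_\eps(U+\dot U)=\cN_\eps(U)+G,\qquad \|\dot U\|_s\le C_s\|G\|_{s+8r}\quad\text{for all }s .
\]
The depth component of $U+\dot U$ is at least $c/2$.
\end{cor}

\begin{proof}
Let $\Phi(\dot U)=\cN_\eps(U+\dot U)$ on a ball in ${}_0\E_Z^r$ so small that the depth stays above $c/2$. By \eqref{eq:moser} and \eqref{eq:tame}, the hypotheses of Theorem~\ref{thm:NM} hold with constants independent of $\eps$ and of $U\in\mathcal U$.
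\end{proof}

Let $\Delta_{\mathrm N}$ be the Neumann Laplacian on $(0,1)$. By the spectral theorem, the operator
\[
\operatorname{ext}(h_0,v_0)=(h_0,e^{t\Delta_{\mathrm N}}v_0)
\]
is bounded from $\rH^s(\T^2)\times\rH^s(\T^2;\rH^1(0,1))^2$ to $\E_Z^s$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
{\em Step 1: existence.} Take $T=1$ and $U=\operatorname{ext}(h_0,v_0)$. Let $\theta$ be smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Put $G_{\eps,\tau}=-\theta(t/\tau)\cN_\eps(U)$.

Multiplication by $\theta(t/\tau)$ or by $(Z\theta)(t/\tau)$ is bounded, uniformly in $\tau$, on $\rL^2_t$ and, by Hardy's inequality, on ${}_0\rH^1_t$. By interpolation it is uniformly bounded on $\rH^{1/4}_t$. Functions vanishing near $t=0$ are dense in $\rL^2_t$ and in $\rH^{1/4}_t$, so these multipliers tend to zero strongly as $\tau\to0$. Since $\cN_\eps(U)$ is a polynomial in $\eps^2$, it follows that $\|G_{\eps,\tau}\|_{8r}\to0$ uniformly in $\eps\in[0,1]$.

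Fix $\tau=T_0$ so small that Corollary~\ref{cor:NM} applies with $\mathcal U=\{U\}$ and $G=G_{\eps,\tau}$. Then $U^\eps=U+\dot U$ solves \eqref{eq:N} on $[0,T_0]$ and satisfies the stated bounds.

{\em Step 2: uniqueness.} Let $U$ and $U+Y$ be solutions on $[0,T]$ with the same initial value. Then $Y\in{}_0\E^\infty$, and Taylor's formula gives
\[
\cN_\eps'(U)Y=Q(Y,Y),\qquad Q:=-\int_0^1(1-a)\,\cN_\eps''(U+aY)\,da .
\]
Let $[0,t_0]$ be the largest interval on which $Y$ vanishes, and suppose $t_0<T$. For $t_1\in(t_0,T)$ let $Y_1$ be the element of ${}_0\E^0$ of least norm which agrees with $Y$ on $(0,t_1)$. It is obtained by applying one orthogonal projection of $\rH^1_t\times\sE^2$ at each $x$. Hence it minimizes all norms $[\,\cdot\,]_s$ simultaneously.

The form $Q$ is local in time. By the last assertion of Proposition~\ref{prop:lin}, $\cN_\eps'(U)^{-1}Q(Y_1,Y_1)$ also agrees with $Y$ on $(0,t_1)$. Thus \eqref{eq:tame0}, Lemma~\ref{lem:moser} and interpolation give
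\[
[Y_1]_0\le C[Q(Y_1,Y_1)]_r\le C[Y_1]_{2r}^2\le C[Y_1]_0[Y_1]_{4r},
\]
with $C$ independent of $t_1$. Extend $Y$ by zero to negative times. By minimality,
\[
[Y_1]_{4r}\le[Y-Y(\cdot-(t_1-t_0))]_{4r}\to0\quad\text{as }t_1\downarrow t_0 .
\]
So $Y_1=0$ for $t_1$ close to $t_0$, which contradicts the choice of $t_0$.
\end{proof}

\section{The hydrostatic limit}\label{sec:limit}

We now work on the interval $[0,T]$ on which $U^0$ is given. Corollary~\ref{cor:NM} places no restriction on $T$ or on the size of $U^0$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
(a) Put $U^\eps_*=U^0+\operatorname{ext}(h_0^\eps-h_0,v_0^\eps-v_0)$. For small $\eps$ these functions form a set $\mathcal U$ as in Corollary~\ref{cor:NM}. Since $\cN_0(U^0)=0$, Lemma~\ref{lem:moser} gives
\[
\|\cN_\eps(U^\eps_*)\|_s\le\|\cN_\eps(U^\eps_*)-\cN_\eps(U^0)\|_s+\|\cN_\eps(U^0)-\cN_0(U^0)\|_s\le C_s\big(d_{s+r}(\eps)+\eps^2\big).
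\]
Hence the corollary applies with $G=-\cN_\eps(U^\eps_*)$ for all $\eps\le\eps_0$. It yields a solution $U^\eps=U^\eps_*+\dot U$ on $[0,T]$ with the prescribed data and with $\|\dot U\|_s\le C_s(\eps^2+d_{s+9r}(\eps))$. It is the only solution, by Theorem~\ref{thm:local}. This proves (a).

(b) We construct $U^{[n]}=U^0+\sum_{j=1}^n\eps^{2j}U_j$ such that, for small $\eps$,
\begin{equation}\label{eq:res}
\|\cN_\eps(U^{[n]})\|_s\le C_{s,n}\,\eps^{2n+2}\quad\text{for all }s .
\end{equation}
For $n=0$ this was shown in (a). Suppose it holds for $n-1$. By Lemma~\ref{lem:moser}, $\cN_\eps(U^{[n-1]})$ is a smooth function of $\eps^2$ near $0$, with values in each $\F_Z^s$. It therefore equals $\eps^{2n}F_n+O(\eps^{2n+2})$ for some $F_n\in\F_Z^\infty$. Proposition~\ref{prop:lin} with $\eps=0$ allows us to set
\[
U_n=-\cN_0'(U^0)^{-1}F_n\in{}_0\E_Z^\infty .
\]
Taylor's formula then gives \eqref{eq:res}. In particular, $U_1=0$ if and only if the coefficient of $\eps^2$ in $\cN_\eps(U^0)$ vanishes.

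Now apply Corollary~\ref{cor:NM} to the family $U^{[n]}$ with $G=-\cN_\eps(U^{[n]})$. There is $\eps_n>0$ such that for $\eps\le\eps_n$ we obtain a solution with initial value $(h_0,v_0)$ which differs from $U^{[n]}$ by $O(\eps^{2n+2})$ in every norm $\|\cdot\|_s$. By uniqueness it equals $U^\eps$. For $\eps_n\le\eps\le\eps_0$ the asserted estimate follows from (a) after enlarging the constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels. {\it Comm. Partial Differential Equations} {\bf 14} (1989), 173--230.

\bibitem{AL} B.~Alvarez-Samaniego, D.~Lannes, Large time existence for 3D water-waves and asymptotics. {\it Invent. Math.} {\bf 171} (2008), 485--541.

\bibitem{AG} P.~Az\'erad, F.~Guill\'en, Mathematical justification of the hydrostatic approximation in the primitive equations of geophysical fluid dynamics. {\it SIAM J. Math. Anal.} {\bf 33} (2001), 847--859.

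\bibitem{BH} P.~Baldi, E.~Haus, A Nash--Moser--H\"ormander implicit function theorem with applications to control and Cauchy problems for PDEs. {\it J. Funct. Anal.} {\bf 273} (2017), 3875--3900.

\bibitem{Beale} J.T.~Beale, The initial value problem for the Navier--Stokes equations with a free surface. {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 359--392.

\bibitem{BD} R.~Bianchini, V.~Duch\^ene, On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity. {\it Comm. Partial Differential Equations} {\bf 49} (2024), 543--608.

\bibitem{BN} D.~Bresch, P.~Noble, Mathematical derivation of viscous shallow-water equations with zero surface tension. {\it Indiana Univ. Math. J.} {\bf 60} (2011), 1137--1169.

\bibitem{CT} C.~Cao, E.S.~Titi, Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. {\it Ann. of Math.} {\bf 166} (2007), 245--267.

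\bibitem{F1} K.~Furukawa, Y.~Giga, M.~Hieber, A.~Hussein, T.~Kashiwabara, M.~Wrona, Rigorous justification of the hydrostatic approximation for the primitive equations by scaled Navier--Stokes equations. {\it Nonlinearity} {\bf 33} (2020), 6502--6516.

\bibitem{F2} K.~Furukawa, Y.~Giga, M.~Hieber, A.~Hussein, T.~Kashiwabara, M.~Wrona, The three limits of the hydrostatic approximation. arXiv:2312.03418.

\bibitem{FGK} K.~Furukawa, Y.~Giga, T.~Kashiwabara, The hydrostatic approximation for the primitive equations by the scaled Navier--Stokes equations under the no-slip boundary condition. {\it J. Evol. Equ.} {\bf 21} (2021), 3331--3373.

\bibitem{GNT} H.~Gao, \v S.~Ne\v casov\'a, T.~Tang, On the hydrostatic approximation of compressible anisotropic Navier--Stokes equations -- rigorous justification. arXiv:2011.04810.

\bibitem{HIRZ} M.~Hieber, Y.~Iida, A.~Roy, T.~Z\"ochling, The Lagrangian approach to the compressible primitive equations. arXiv:2502.03630.

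\bibitem{HT} H.~Honda, A.~Tani, Small-time existence of a strong solution of primitive equations for the ocean. {\it Tokyo J. Math.} {\bf 35} (2012), 97--138.

\bibitem{IKZ} M.~Ignatova, I.~Kukavica, M.~Ziane, Local existence of solutions to the free boundary value problem for the primitive equations of the ocean. {\it J. Math. Phys.} {\bf 53} (2012), 103101.

\bibitem{LL} H.-L.~Li, C.~Liang, Global existence and large time behavior for primitive equations with free boundary. arXiv:2210.09632.

\bibitem{LT} J.~Li, E.S.~Titi, The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation. {\it J. Math. Pures Appl.} {\bf 124} (2019), 30--58.

\bibitem{LinLiu} Q.~Lin, X.~Liu, Rigorous justification of the hydrostatic-incompressible approximation for weakly stratified isothermal flow. arXiv:2607.27477.

\bibitem{LM} J.-L.~Lions, E.~Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications}, vols.~I and II. Springer, 1972.

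\bibitem{LTW} J.-L.~Lions, R.~Temam, S.H.~Wang, On the equations of the large-scale ocean. {\it Nonlinearity} {\bf 5} (1992), 1007--1053.

\bibitem{LTX} X.~Liu, E.S.~Titi, Z.~Xin, Asymptotic stability of the equilibrium for the free boundary problem of a compressible atmospheric primitive model with physical vacuum. arXiv:2406.19259.

\bibitem{MR} N.~Masmoudi, F.~Rousset, Uniform regularity and vanishing viscosity limit for the free surface Navier--Stokes equations. {\it Arch. Rational Mech. Anal.} {\bf 223} (2017), 301--417.

\bibitem{Ni} J.A.~Nitsche, On Korn's second inequality. {\it RAIRO Anal. Num\'er.} {\bf 15} (1981), 237--248.

\bibitem{ST1} N.~Stevenson, I.~Tice, The traveling wave problem for the shallow water equations: well-posedness and the limits of vanishing viscosity and surface tension. arXiv:2311.00160.

\bibitem{ST2} N.~Stevenson, I.~Tice, Gravity driven traveling bore wave solutions to the free boundary incompressible Navier--Stokes equations. arXiv:2505.24562.

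\bibitem{UI} H.~Ueno, T.~Iguchi, A mathematical justification of a thin film approximation for the flow down an inclined plane. arXiv:1506.08489.

\bibitem{Z} T.~Z\"ochling, Local smooth solutions of the free-boundary compressible primitive equations with physical vacuum. arXiv:2609.18387.

\end{thebibliography}
\end{document}
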